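\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\begin{document}

\title[Subconvexity for twists of $GL(3)$ $L$-functions]{Rational approximation and subconvexity for twists of $GL(3)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a Hecke--Maass cusp form for $SL(3,\mathbb Z)$, and let $\chi$ be a primitive character whose conductor $M=M_1M_2$ is a product of two primes with $\sqrt{M_2}M^{4\delta}<M_1<M_2M^{-3\delta}$. We give a short proof of Munshi's bound
$$
L\left(\tfrac12,\pi\otimes\chi\right)\ll_{\pi,\varepsilon}M^{\frac34-\delta+\varepsilon}.
$$
The proof uses no circle method or $\delta$-symbol, no stationary phase, and neither Deligne's nor Weil's bound.
\end{abstract}

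\maketitle

\section{Introduction}
\label{intro}

Fix a Hecke--Maass cusp form $\pi$ for $SL(3,\mathbb Z)$, and write $\lambda(m,n)$ for its Fourier coefficients, with $\lambda(1,1)=1$. To a primitive character $\chi$ modulo $M$ one attaches the entire function defined for $\mathrm{Re}(s)>1$ by
$$
L(s,\pi\otimes\chi)=\sum_{n=1}^\infty\lambda(1,n)\chi(n)n^{-s}.
$$
Convexity bounds its central value by $M^{3/4+\varepsilon}$. Early improvements, such as Blomer's \cite{B}, required $\pi$ to be self-dual. Munshi \cite{Mu2} removed this requirement when $M$ factors suitably. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}
\label{mthm}
Let $\delta>0$, and let $M=M_1M_2$ with primes $M_1$, $M_2$ satisfying
$$
\sqrt{M_2}\,M^{4\delta}<M_1<M_2M^{-3\delta}.
$$
If $\chi_1$, $\chi_2$ are primitive characters modulo $M_1$, $M_2$ respectively and $\chi=\chi_1\chi_2$, then
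$$
L\left(\tfrac12,\pi\otimes\chi\right)\ll_{\pi,\varepsilon}M^{\frac34-\delta+\varepsilon}.
$$
\end{theorem}

In \cite{Mu2} this is stated for $\delta<1/28$. We do not need that restriction, though the hypothesis itself forces $\delta<1/25$.

Munshi's proof starts from Kloosterman's circle method and ends with a character sum in three variables, which is estimated by Deligne's theory. Sun \cite{S} extended the argument to a hybrid setting. Recently Lin and Michel \cite{LM} generalized it to trace functions and obtained the larger saving $3/40$ when $M_1$ is close to $M^{2/5}$. They use the $\delta$-symbol of Duke, Friedlander and Iwaniec together with $\ell$-adic sheaves. For prime $M$, a case first settled in \cite{Mu4}, Holowinsky and Nelson \cite{HN} showed that one can do without a $\delta$-symbol. Their proof rests on amplification and Weil's bound, and saves $1/36$.

We keep two things from \cite{Mu2}: the moduli $qM_1$ with $q\le\sqrt{N/M_1}$ for a sum of length $N$, and the sequence Voronoi, Cauchy, Poisson. There are three simplifications.

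First, we reach these moduli by expanding $\chi$ in additive characters and applying Dirichlet's approximation theorem to the frequencies. This replaces both the circle method and the first Poisson summation. Rational approximation followed by Voronoi summation is a familiar device; see Jutila \cite{J} and, for $GL(3)$, Miller \cite{Mi} and Li \cite{Li}.

Second, by Parseval's identity we may alter a small proportion of the coefficients in that expansion at will. This removes the degenerate terms in one step, before any summation formula is applied.

Third, we estimate the final character sum modulo $M_1$ only on average over $q$. On average, Cauchy's inequality and Parseval's identity save $M_1^{1/4}$, whatever the functions being correlated (Lemma~\ref{key}). This is half of the saving that Deligne's theorem gives, and it is exactly what the condition $M_1>\sqrt{M_2}M^{4\delta}$ calls for. The lemma is in the spirit of Kloosterman's elementary bound with exponent $3/4$ \cite{K}, and of Gowers' mixing argument \cite{Go}, here for the affine maps $x\mapsto u^2x+hu$.

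The only facts about $\pi$ that we use are the three standard ones recalled in the next section.

\section{Preliminaries}
\label{prelim}

We write $e(x)=e^{2\pi ix}$, and $\tau$ is the divisor function. A star restricts a sum to reduced residues, and a bar over a residue denotes its inverse. The Kloosterman sum is
$$
S(u,v;\ell)=\sumstar_{x\bmod\ell}e\left(\frac{u\bar x+vx}{\ell}\right).
$$
Implied constants may depend on $\pi$ and $\varepsilon$, and in estimates $\varepsilon$ may change from line to line.

Let $\alpha_1,\alpha_2,\alpha_3$ be the Langlands parameters of $\pi$ (see \cite{G}). They have sum zero and satisfy the Jacquet--Shalika bound $|\mathrm{Re}(\alpha_j)|<1/2$. Put $\gamma_\pm=\gamma_0\mp i\gamma_1$, where
$$
\gamma_\kappa(s)=\frac{1}{2\pi^{3(s+1/2)}}\prod_{j=1}^3\frac{\Gamma\left(\frac{1+s+\alpha_j+\kappa}{2}\right)}{\Gamma\left(\frac{-s-\alpha_j+\kappa}{2}\right)}.
$$
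These functions are holomorphic for $\sigma=\mathrm{Re}(s)\ge-1/2$, and there Stirling's formula gives
\begin{equation}
\label{stirling}
\gamma_\pm(\sigma+it)\ll_\sigma(1+|t|)^{3\sigma+3/2}.
\end{equation}
The Voronoi formula of Miller and Schmid \cite{MS} reads as follows.

\begin{lemma}
\label{voronoi}
Let $g\in C_c^\infty(0,\infty)$ have Mellin transform $\tilde g(s)=\int_0^\infty g(x)x^{s-1}\mathrm dx$, and for any $\sigma\ge-1/2$ put
$$
G_\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^{-s}\gamma_\pm(s)\tilde g(-s)\,\mathrm ds.
$$
If $(r,\ell)=1$, then
$$
\sum_{n=1}^\infty\lambda(1,n)e\left(\frac{rn}{\ell}\right)g(n)
=\ell\sum_\pm\sum_{d\mid\ell}\sum_{n=1}^\infty\frac{\lambda(n,d)}{dn}S(\bar r,\pm n;\ell/d)\,G_\pm\left(\frac{d^2n}{\ell^3}\right).
$$
\end{lemma}

Next, we have $|\lambda(n,d)|=|\lambda(d,n)|$ and the Rankin--Selberg bound (see \cite{G}, \cite{Mol})
\begin{equation}
\label{rs}
\sum_{d^2n\le x}|\lambda(d,n)|^2\ll x^{1+\varepsilon}.
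\end{equation}

Lastly, the approximate functional equation \cite[\S5.2]{IK} and a smooth partition of unity give
\begin{equation}
\label{afe}
L\left(\tfrac12,\pi\otimes\chi\right)\ll1+M^\varepsilon\sup\frac{|S(N)|}{\sqrt N},
\qquad
S(N)=\sum_{n=1}^\infty\lambda(1,n)\chi(n)V\left(\frac nN\right).
\end{equation}
The supremum is over $1/2\le N\le M^{3/2+\varepsilon}$ and over a family of smooth functions $V$ supported in $[1,2]$, with $V^{(j)}\ll_j1$ uniformly. By \eqref{rs} we have the trivial bound $S(N)\ll N^{1+\varepsilon}$.

\section{Application of Dirichlet's theorem}
\label{setup}

The theorem comes from the following estimate.

\begin{proposition}
\label{prop}
Let $M_1<M_2<M_1^2$ be primes, let $\chi=\chi_1\chi_2$ be as above, and let $N<M_1M_2^2$. Then
$$
S(N)\ll N^{3/4}\left(M_1^{3/4}+M_1^{1/8}M_2^{1/2}\right)M^\varepsilon.
$$
\end{proposition}

To deduce Theorem~\ref{mthm} we may assume $\varepsilon\le\delta$, since otherwise the trivial bound suffices. The hypothesis of the theorem gives $M_1<M_2<M_1^2$ and $M_1M_2^2>M^{3/2+\delta}$. So the proposition applies to every $N$ in \eqref{afe}, and
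\begin{align*}
L\left(\tfrac12,\pi\otimes\chi\right)&\ll M^{3/8+\varepsilon}\left(M_1^{3/4}+M_1^{1/8}M_2^{1/2}\right)\\
&=M^{3/4+\varepsilon}\left\{\left(\frac{M_1}{M_2}\right)^{3/8}+\left(\frac{\sqrt{M_2}}{M_1}\right)^{1/4}\right\}\ll M^{3/4-\delta+\varepsilon}.
\end{align*}

We turn to the proposition, and from now on write $p=M_1$. The trivial bound proves it when $N\le p^3$, so suppose that $p^3<N<pM_2^2$. Set
$$
Q=\sqrt{N/p},\qquad R=M_2/Q.
$$
Then
\begin{equation}
\label{sizes}
p<Q<M_2<p^2,\qquad R>1,\qquad M<N<M^2.
\end{equation}

Put $E(\alpha)=\sum_n\lambda(1,n)e(n\alpha)V(n/N)$. Since $\chi$ is primitive, its expansion by Gauss sums gives
\begin{equation}
\label{gauss}
|S(N)|=\frac1{\sqrt M}\Bigl|\sum_{c\bmod M}\bar\chi(c)E\left(\frac cM\right)\Bigr|.
\end{equation}
For each integer $a$ with $0<a<M_2$, use Dirichlet's theorem to fix one fraction $b/q$ such that
$$
1\le q\le Q,\qquad(b,q)=1,\qquad\Bigl|\frac a{M_2}-\frac bq\Bigr|\le\frac1{qQ},
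$$
and put $m=aq-bM_2$. Then $|m|\le R$. As $q$ is smaller than the prime $M_2$, the pair $(q,m)$ determines $a\equiv m\bar q\bmod M_2$, and hence also $b$. Let $\mathcal F$ be the set of those pairs $(q,m)$ arising in this way for which
$$
p\nmid q\qquad\text{and}\qquad q>R.
$$

For every integer $m$ define a function of $r$ modulo $p$ by
$$
w_m(r)=\bar\chi_1(m+rM_2)+\bar\chi_1(m)\left(\mathbf 1_{r\equiv1}-\mathbf 1_{r\equiv0}\right).
$$
The second term moves the value of the first at $r=0$ to $r=1$. Thus
\begin{equation}
\label{w}
w_m(0)=0,\qquad\sum_{r\bmod p}w_m(r)=0,\qquad|w_m(r)|\le2.
\end{equation}
It will be important that $w_m$ does not depend on $q$.

\begin{lemma}
\label{approx}
We have $|S(N)|=|T(N)|+O(N^{3/4}M_2^{1/2}M^\varepsilon)$, where
$$
T(N)=\frac1{\sqrt M}\sum_{(q,m)\in\mathcal F}\chi(q)\bar\chi_2(m)\sum_{\substack{r\bmod qp\\ r\equiv b\bmod q}}w_m(r)\,E\left(\frac r{qp}+\frac m{qM}\right).
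$$
\end{lemma}

\begin{proof}
In \eqref{gauss} write $c=a+jM_2$ with $0<a<M_2$ and $j$ modulo $p$. Suppose the pair attached to $a$ lies in $\mathcal F$, and put $r=b+jq$. Then $cq=m+rM_2$ and $(q,M)=1$, so
$$
\frac cM=\frac r{qp}+\frac m{qM},\qquad\bar\chi(c)=\chi(q)\bar\chi_2(m)\bar\chi_1(m+rM_2).
$$
As $j$ varies, $r$ runs once through the residues modulo $p$. So passing to $w_m(r)$ changes at most two coefficients for each such $a$. The number of $a$ whose pair is not in $\mathcal F$ is $O(R(Q/p+R))$, and each of them accounts for $p$ values of $c$. Hence $T(N)$ arises from the sum in \eqref{gauss} by changing
$$
Z\ll M_2+pR^2=M_2+M^2/N
$$
of the coefficients $\bar\chi(c)$, each by $O(1)$.

By Parseval's identity, Cauchy's inequality, \eqref{rs} and $N>M$, we have
$$
\sum_{c\bmod M}\Bigl|E\left(\frac cM\right)\Bigr|^2=M\sum_{x\bmod M}\Bigl|\sum_{n\equiv x\bmod M}\lambda(1,n)V\left(\frac nN\right)\Bigr|^2\ll N^2M^\varepsilon.
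$$
The changes therefore cost at most
$$
M^\varepsilon N\sqrt{Z/M}\ll M^\varepsilon\left(N/\sqrt p+\sqrt{NM}\right).
$$
Both terms in the bracket are at most $N^{3/4}M_2^{1/2}$, because $p^2\le N\le M^2$.
\end{proof}

\section{Voronoi summation}
\label{vs}

We now apply Lemma~\ref{voronoi} to $T(N)$. To state the outcome, put $Y=Qp^2M^\varepsilon$ and
$$
K_m(n)=\frac1p\;\sumstar_{r\bmod p}w_m(r)S(\bar r,n;p).
$$
Let $\mathcal F_d$ be the set of $(q,m)\in\mathcal F$ with $d\mid q$. For such a pair we always write $k=q/d$, and we define
$$
F_{d,q,m}(n)=k^{-1/2}\,S(\overline{bp^2},n;k)\,K_m(n\bar k^2).
$$

\begin{lemma}
\label{dual}
There are functions $z_{q,m}(t)$, independent of $d$ and $n$, such that
\begin{equation}
\label{dual-eq}
T(N)\ll1+\sqrt{\frac N{M_2}}\sum_\pm\int_{\mathbb R}\;\sum_{d^2n\le Y}\frac{|\lambda(n,d)|}{\sqrt{dn}}\Bigl|\sum_{(q,m)\in\mathcal F_d}z_{q,m}(t)F_{d,q,m}(\pm n)\Bigr|\,\mathrm dt
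\end{equation}
and
\begin{equation}
\label{z}
\int_{\mathbb R}\Bigl(\sum_{(q,m)\in\mathcal F}|z_{q,m}(t)|^2\Bigr)^{1/2}\mathrm dt\ll M_2^{1/2}M^\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Since $w_m(0)=0$ and $(b,q)=1$, only $r$ coprime to $qp$ occur in $T(N)$. We use Lemma~\ref{voronoi} with $\ell=qp$ and $g(x)=V_{q,m}(x/N)$, where
$$
V_{q,m}(x)=V(x)\,e\left(\frac{mNx}{qM}\right).
$$

If $p\mid d$, the modulus $qp/d$ divides $q$. The Kloosterman sum is then the same for all $r\equiv b\bmod q$, and the sum over $r$ vanishes by \eqref{w}. Otherwise $d\mid q$, and twisted multiplicativity gives $S(\bar r,n;kp)=S(\overline{bp^2},n;k)S(\bar r,n\bar k^2;p)$. Hence
\begin{equation}
\label{rsum}
\sumstar_{\substack{r\bmod qp\\ r\equiv b\bmod q}}w_m(r)S(\bar r,\pm n;kp)=p\sqrt k\,F_{d,q,m}(\pm n).
\end{equation}

We have $\tilde g(-s)=N^{-s}\tilde V_{q,m}(-s)$. Since $|m|N/(qM)\le Q/q$ and $q\le Q$, we have $V_{q,m}^{(j)}\ll_j(Q/q)^j$. Integration by parts gives
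\begin{equation}
\label{decay}
\tilde V_{q,m}(-\sigma-it)\ll_{\sigma,j}(1+|t|q/Q)^{-j}
\end{equation}
for all $j\ge0$. Combining this with \eqref{stirling} and $N=Q^2p$, we get
$$
G_\pm\left(\frac{d^2n}{q^3p^3}\right)\ll_\sigma\left(\frac Qq\right)^{5/2}\left(\frac{d^2n}{Qp^2}\right)^{-\sigma}.
$$
On taking $\sigma$ large, we see that the terms with $d^2n>Y$ contribute $O(1)$ to $T(N)$.

In the other terms we take $\sigma=-1/2$, so that
$$
G_\pm\left(\frac{d^2n}{q^3p^3}\right)=\frac1{2\pi}\int_{\mathbb R}\left(\frac{d^2nN}{q^3p^3}\right)^{1/2-it}\gamma_\pm(-\tfrac12+it)\,\tilde V_{q,m}(\tfrac12-it)\,\mathrm dt.
$$
On this line $\gamma_\pm$ is bounded. Using \eqref{rsum} and the identity
$$
\frac1{\sqrt M}\cdot\frac{qp}{dn}\cdot p\sqrt k\cdot\left(\frac{d^2nN}{q^3p^3}\right)^{1/2}=\sqrt{\frac N{M_2}}\cdot\frac1{\sqrt{dn}},
$$
we obtain \eqref{dual-eq} with
$$
z_{q,m}(t)=\chi(q)\bar\chi_2(m)\,q^{3it}\,\tilde V_{q,m}(\tfrac12-it).
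$$

By Plancherel's theorem, $\int|z_{q,m}(t)|^2\mathrm dt\le2\pi\int|V(x)|^2\mathrm dx\ll1$. We use this for $|t|\le M^\varepsilon Q/q$ and \eqref{decay} for larger $|t|$, and find that
$$
\sum_{(q,m)\in\mathcal F}\int_{\mathbb R}(1+|t|)^{1+\varepsilon}|z_{q,m}(t)|^2\mathrm dt\ll M^\varepsilon R\sum_{q\le Q}\frac Qq\ll M_2M^\varepsilon.
$$
Cauchy's inequality in $t$ now gives \eqref{z}.
\end{proof}

\section{Cauchy's inequality and Poisson summation}
\label{cps}

Fix a Schwartz function $U\ge0$ with $U\ge1$ on $[-1,1]$, whose Fourier transform $\hat U(y)=\int U(x)e(-xy)\mathrm dx$ is supported in $[-1,1]$. Given $d$, write $X=Y/d^2$. For two pairs in $\mathcal F_d$ set
$$
C_d(q,m;q',m')=\sum_{n\in\mathbb Z}U\left(\frac nX\right)F_{d,q,m}(n)\overline{F_{d,q',m'}(n)}.
$$
We may assume that $\mathcal F$ is not empty, and we define
$$
\Delta=\max_{\substack{d\ge1\\(q,m)\in\mathcal F_d}}\;d\sum_{(q',m')\in\mathcal F_d}|C_d(q,m;q',m')|.
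$$

\begin{lemma}
\label{cauchy}
We have $T(N)\ll1+M^\varepsilon\sqrt{N\Delta}$.
\end{lemma}

\begin{proof}
By \eqref{rs}, $\sum_{d^2n\le Y}|\lambda(n,d)|^2/(d^2n)\ll M^\varepsilon$. So by Cauchy's inequality the square of the integrand in \eqref{dual-eq} is
$$
\ll M^\varepsilon\sum_dd\sum_{n\in\mathbb Z}U\left(\frac{d^2n}Y\right)\Bigl|\sum_{(q,m)\in\mathcal F_d}z_{q,m}(t)F_{d,q,m}(n)\Bigr|^2.
$$
Expand the square and use $2|zz'|\le|z|^2+|z'|^2$. Since $|C_d|$ is symmetric in the two pairs, the last expression is at most
$$
M^\varepsilon\Delta\sum_{(q,m)\in\mathcal F}\tau(q)|z_{q,m}(t)|^2.
$$
The divisor bound and \eqref{z} finish the proof.
\end{proof}

Let $b'$ and $k'$ be the quantities $b$ and $k$ belonging to $(q',m')$.

\begin{lemma}
\label{poisson}
We have
$$
C_d(q,m;q',m')=\frac X{\sqrt{kk'}}\sum_{h\in\mathbb Z}\hat U\left(\frac{hX}{kk'p}\right)A(h)\,B_{m,m'}(h,q'\bar q),
$$
where
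\begin{align*}
A(h)&=\frac1{kk'}\sum_{n\bmod kk'}S(\overline{bp^2},n;k)\,\overline{S(\overline{b'p^2},n;k')}\,e\left(\frac{h\bar pn}{kk'}\right),\\
B_{m,m'}(h,u)&=\frac1p\sum_{n\bmod p}K_m(nu)\,\overline{K_{m'}(n\bar u)}\,e\left(\frac{hn}p\right).
\end{align*}
\end{lemma}

\begin{proof}
Apply Poisson summation modulo $kk'p$, and factor the complete sum by the Chinese remainder theorem. The factor modulo $kk'$ is $\sqrt{kk'}A(h)$. The factor modulo $p$ is
$$
\sum_{n\bmod p}K_m(n\bar k^2)\,\overline{K_{m'}(n\overline{k'}^{\,2})}\,e\left(\frac{hn\overline{kk'}}p\right).
$$
Replacing $n$ by $nkk'$ turns this into $pB_{m,m'}(h,k'\bar k)$, and $k'\bar k\equiv q'\bar q\bmod p$.
\end{proof}

\section{Proof of Proposition \ref{prop}}
\label{proof}

We need the following bounds, which are proved in Section~\ref{char}.

\begin{lemma}
\label{sums}
{\rm(i)} If $h\ne0$, then $|A(h)|\le(k,h)$. Also $A(0)=0$ unless $q=q'$, and in that case $|A(0)|\le(k,m-m')$.

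{\rm(ii)} For all integers $m,m',h$ and all $u$ coprime to $p$, we have $|B_{m,m'}(h,u)|\le4$. If $p\nmid h$, then
$$
\sumstar_{u\bmod p}|B_{m,m'}(h,u)|\le8p^{3/4}.
$$
\end{lemma}

We also use the estimate
\begin{equation}
\label{gcd}
\sum_{1\le j\le J}\frac{(k,j)}{j^\beta}\le\sum_{\ell\mid k}\ell^{1-\beta}\sum_{1\le j\le J/\ell}j^{-\beta}\ll\tau(k)J^{1-\beta}\qquad(\beta=0,\tfrac12).
\end{equation}
To bound $\Delta$, fix $d$ and $(q,m)\in\mathcal F_d$, and insert Lemma~\ref{poisson}.

When $h=0$ only $q'=q$ occurs. Since $q>R$, this frequency contributes to $\Delta$
$$
\ll\frac{dX}k\sum_{|m'|\le R}(k,m-m')\ll\frac Yq\left(k+R\tau(k)\right)\ll Qp^2M^\varepsilon.
$$

When $h\ne0$, the support of $\hat U$ and \eqref{sizes} give
$$
|h|\le\frac{kk'p}X=\frac{qq'p}Y\le\frac Qp<p.
$$
In particular $p\nmid h$. The first inequality also shows that $dX/\sqrt{kk'}\le\sqrt{Yp/|h|}$. These frequencies therefore contribute
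$$
\ll\sqrt{Yp}\sum_{0<|h|\le Q/p}\frac{(k,h)}{\sqrt{|h|}}\sum_{|m'|\le R}\;\sum_{\substack{q'\le Q\\ p\nmid q'}}|B_{m,m'}(h,q'\bar q)|,
$$
where by positivity we have dropped the condition $(q',m')\in\mathcal F_d$. Because $Q>p$, the residue $q'\bar q$ takes each value at most $2Q/p$ times. So the innermost sum is $O(Qp^{-1/4})$ by Lemma~\ref{sums}(ii). By \eqref{gcd} the whole expression is
$$
\ll M^\varepsilon\sqrt{Yp}\cdot\sqrt{Q/p}\cdot R\cdot Qp^{-1/4}\ll QM_2\,p^{3/4}M^\varepsilon.
$$

Adding the two contributions and recalling that $Q=\sqrt{N/p}$, we obtain
$$
\Delta\ll\sqrt N\left(p^{3/2}+p^{1/4}M_2\right)M^\varepsilon.
$$
Lemmas~\ref{approx} and \ref{cauchy} now give $S(N)\ll N^{3/4}(p^{3/4}+p^{1/8}M_2^{1/2})M^\varepsilon$, which is Proposition~\ref{prop}.

\section{Character sums}
\label{char}

It remains to prove Lemma~\ref{sums}. Part (i) is a routine computation, which has a counterpart in \cite{Mu2}.

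\begin{proof}[Proof of Lemma~\ref{sums}{\rm(i)}]
By the definition of the Kloosterman sums and orthogonality in $n$,
$$
A(h)=\mathop{\sumstar_{x\bmod k}\;\sumstar_{x'\bmod k'}}_{xk'-x'k\equiv-h\bar p\bmod kk'}e\left(\frac{\overline{bp^2x}}k-\frac{\overline{b'p^2x'}}{k'}\right).
$$
Consider the homomorphism $(x,x')\mapsto xk'-x'k$ from $\mathbb Z/k\mathbb Z\times\mathbb Z/k'\mathbb Z$ to $\mathbb Z/kk'\mathbb Z$. Its image consists of the multiples of $(k,k')$, so its kernel has order $(k,k')$. Thus the sum is empty unless $(k,k')\mid h$, and then it has at most $(k,k')\le(k,h)$ terms.

For $h=0$ the congruence says that the reduced fractions $x/k$ and $x'/k'$ agree modulo $1$. Hence $k=k'$, $q=q'$ and $x\equiv x'$. What remains is a Ramanujan sum, of absolute value at most $(k,\bar b-\overline{b'})=(k,b-b')$. This equals $(k,m-m')$, because $m-m'\equiv-(b-b')M_2\bmod q$ and $(q,M_2)=1$.
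\end{proof}

Part (ii) rests on an inequality for arbitrary functions. For $f:\mathbb F_p^\times\to\mathbb C$ write $\|f\|^2=\sum_x|f(x)|^2$.

\begin{lemma}
\label{key}
Let $p$ be a prime not dividing $h$, and let $f,g:\mathbb F_p^\times\to\mathbb C$. Then
$$
\sum_{u\in\mathbb F_p^\times}\Bigl|\sum_{n\in\mathbb F_p^\times}f(nu)\,g(n\bar u)\,e\left(\frac{hn}p\right)\Bigr|\le2p^{3/4}\|f\|\,\|g\|.
$$
\end{lemma}

\begin{proof}
All variables run over $\mathbb F_p^\times$. Call the left side $\Sigma$. Replacing $n$ by $nu$, we have
$$
\Sigma=\sum_ng(n)\sum_u\eta_uf(nu^2)\,e\left(\frac{hnu}p\right)
$$
for some $\eta_u$ of modulus one. By Cauchy's inequality,
$$
\Sigma^2\le\|g\|^2\sum_{u,u'}\Bigl|\sum_nf(nu^2)\overline{f(nu'^2)}\,e\left(\frac{hn(u-u')}p\right)\Bigr|.
$$
Substituting $u'=uv$ and $n=x\bar u^2$, we get $\Sigma^2\le\|g\|^2\sum_vD(v)$, where
$$
D(v)=\sum_u\Bigl|\sum_xf(x)\overline{f(xv^2)}\,e\left(\frac{h(1-v)\bar ux}p\right)\Bigr|.
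$$
Clearly $D(1)\le p\|f\|^2$. If $v\ne1$, the frequencies $h(1-v)\bar u$ are distinct as $u$ varies. So Cauchy's inequality and Parseval's identity give
$$
D(v)^2\le p^2\sum_x|f(x)|^2|f(xv^2)|^2.
$$
The map $v\mapsto v^2$ is at most two-to-one, whence $\sum_{v\ne1}D(v)^2\le2p^2\|f\|^4$. A last application of Cauchy's inequality yields
$$
\Sigma^2\le\left(p+\sqrt2\,p^{3/2}\right)\|f\|^2\|g\|^2\le4p^{3/2}\|f\|^2\|g\|^2,
$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sums}{\rm(ii)}]
Since $S(\bar r,0;p)=-1$, it follows from \eqref{w} that $K_m(0)=0$. Two applications of Parseval's identity give
$$
\|K_m\|^2=\frac1p\;\sumstar_{x\bmod p}\Bigl|\;\sumstar_{r\bmod p}w_m(r)e\left(\frac{\bar r\bar x}p\right)\Bigr|^2\le\sum_{r\bmod p}|w_m(r)|^2\le4p.
$$
The first assertion now follows from Cauchy's inequality. The second is Lemma~\ref{key} with $f=K_m$ and $g=\overline{K_{m'}}$.
\end{proof}

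\begin{thebibliography}{99}

\bibitem{B} V. Blomer, \emph{Subconvexity for twisted $L$-functions on $GL(3)$}, Amer. J. Math. \textbf{134} (2012), 1385--1421.

\bibitem{G} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $GL(n,\mathbb R)$}, Cambridge Univ. Press, 2006.

\bibitem{Go} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem{HN} R. Holowinsky and P. D. Nelson, \emph{Subconvex bounds on $GL_3$ via degeneration to frequency zero}, Math. Ann. \textbf{372} (2018), 299--319.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{J} M. Jutila, \emph{Lectures on a method in the theory of exponential sums}, Tata Inst. Fund. Res. Lectures 80, Springer, 1987.

\bibitem{K} H. D. Kloosterman, \emph{On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$}, Acta Math. \textbf{49} (1926), 407--464.

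\bibitem{Li} Xiannan Li, \emph{Additive twists of Fourier coefficients of $GL(3)$ Maass forms}, arXiv:1204.1315.

\bibitem{LM} Y. Lin and Ph. Michel, \emph{On algebraic twists with composite moduli, II}, arXiv:2605.06363.

\bibitem{Mi} S. D. Miller, \emph{Cancellation in additively twisted sums on $GL(n)$}, Amer. J. Math. \textbf{128} (2006), 699--729.

\bibitem{MS} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $GL(3)$}, Ann. of Math. \textbf{164} (2006), 423--488.

\bibitem{Mol} G. Molteni, \emph{Upper and lower bounds at $s=1$ for certain Dirichlet series with Euler product}, Duke Math. J. \textbf{111} (2002), 133--158.

\bibitem{Mu2} R. Munshi, \emph{The circle method and bounds for $L$-functions, II: Subconvexity for twists of $GL(3)$ $L$-functions}, Amer. J. Math. \textbf{137} (2015), 791--812; arXiv:1211.5731.

\bibitem{Mu4} R. Munshi, \emph{The circle method and bounds for $L$-functions, IV: Subconvexity for twists of $GL(3)$ $L$-functions}, Ann. of Math. \textbf{182} (2015), 617--672.

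\bibitem{S} Q. Sun, \emph{Hybrid bounds for twists of $GL(3)$ $L$-functions}, arXiv:1705.00804.

\end{thebibliography}

\end{document}
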